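\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{defi}{Definition}[section]
\newtheorem{lem}[defi]{Lemma}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{corol}[defi]{Corollary}
\newtheorem{examp}[defi]{Example}

\newcommand{\ol}{\overline}
\newcommand{\es}{\emptyset}
\newcommand{\vp}{\varphi}
\newcommand{\sse}{\subseteq}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\sz}[1]{\lVert #1\rVert}
\newcommand{\FF}{\mathbb{F}_2}
\newcommand{\NNZ}{\mathbb{N}_0}
\newcommand{\At}{\mathcal{A}}
\newcommand{\UC}{\mathcal{UC}}
\newcommand{\PC}{\mathcal{PC}}
\newcommand{\WC}{\mathcal{WC}}
\newcommand{\SLUR}{\mathcal{SLUR}}
\newcommand{\lo}{\mathit{lo}}
\newcommand{\hi}{\mathit{hi}}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\whd}{whd}
\DeclareMathOperator{\eq}{eq}

\begin{document}

\title{Separating arc consistency from unit-refutation completeness\\ for representations with new variables}
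\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A CNF representation of a boolean function may use new variables, and its inference power can then be judged in two ways. The \emph{relative condition}, which underlies generalised arc consistency, considers partial assignments to the original variables. The \emph{absolute condition}, which underlies the hierarchies $\PC_k \sse \UC_k = \SLUR_k \sse \WC_k$ of Gwynne and Kullmann, considers partial assignments to all variables. It has been open whether the two conditions admit polysize representations for the same functions.

We show that they do not. We construct explicit functions on $N$ variables with polysize arc-consistent representations, for which every representation in $\WC_k$ has size $N^{\Omega(\sqrt{\log N}/(k+1))}$. The bound is unconditional, and there is no restriction on the use of new variables. The case $k=1$ answers a question of Ku\v{c}era and Savick\'y in the negative.

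Consistency of partial assignments with these functions is decided by small monotone circuits, so the usual reduction to monotone circuit complexity yields nothing. We study instead the sets of solutions selected by assigning a few new variables, and we develop tools for controlling all these sets along a refutation.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

Before a constraint can be given to a SAT solver, it has to be translated into a clause-set. The translation should be short, and its consequences should be accessible to simple mechanisms such as unit-clause propagation (UCP). Nearly all useful translations introduce new variables. There are two standards for dealing with them:
\begin{description}
\item[Relative] Inference must be complete after assigning original variables.
\item[Absolute] Inference must be complete after assigning arbitrary variables.
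\end{description}
We prove that the second standard can cost superpolynomially more than the first.

\subsection{The relative and the absolute condition}

The relative condition comes from constraint programming, where UCP is asked to maintain generalised arc consistency (GAC, also called domain consistency). Its power is well understood. By Bessiere, Katsirelos, Narodytska and Walsh \cite{BKNW}, and by Gwynne and Kullmann \cite{GKxor} for the boolean setting, $f$ has a polysize GAC-representation iff a polysize monotone circuit recognises the partial assignments which are inconsistent with $f$.

A solver, however, also branches on new variables. The absolute condition takes this into account by asking that the whole clause-set lie in a target class. The basic target classes are $\UC$, the unit-refutation complete clause-sets of del Val \cite{Val}, and $\PC$, the propagation complete clause-sets \cite{BM}. Gwynne and Kullmann \cite{GK} extended them to hierarchies $\UC_k$ and $\PC_k$, proved $\UC_k = \SLUR_k$, and proposed these classes as the basis for a theory of good SAT representations. They also introduced width-hardness, which gives the still larger classes $\WC_k$. Under the relative condition all fixed levels $k \ge 1$ have the same power as GAC (see \cite{GKxor}). So the theory can only distinguish more functions than GAC does if the absolute condition is a real restriction.

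\subsection{The quest for lower bounds}

Without new variables, exponential separations are known between the levels \cite{GKtrade}, and between $\PC$ and $\UC$ \cite{GKtrade,KSbounds}. With unrestricted new variables, superpolynomial lower bounds are known for all-different constraints \cite{BKNW} and for XOR-systems \cite{GKxor}. These come from monotone circuit lower bounds, and thus hold already under the relative condition.

In the other direction, absolute representations have been found for important classes of functions, including q-Horn formulas \cite{KSbounds} and smooth DNNFs \cite{KSdnnf}. In the concluding section of \cite{KSdnnf}, Ku\v{c}era and Savick\'y ask whether this is always possible: can every GAC-representation be replaced by a representation in $\UC$ with polynomial overhead, using any other set of new variables? A positive answer would collapse all three hierarchies above $\UC$, contrary to Conjectures 9.4 and 9.9 in \cite{GK}.

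\subsection{Separating the two conditions}

The answer is negative, and it stays negative on every level. We define functions $f_n$ with $n^{\Theta(1)}$ variables such that:
\begin{itemize}
\item a GAC-representation of $f_n$ can be computed in time $n^{O(1)}$;
\item every representation of $f_n$ in $\WC_k$ has size $n^{\Omega(\sqrt{\log n}/(k+1))}$.
\end{itemize}

The function $f_n$ forbids a path through a layered graph. It also has a \emph{key}, and when the key is complete, the edges of the graph become literals over a set $Y$ of further variables. They do so in such a way that no path can ever appear. Hence there is no interaction between the path constraint and $Y$ that inference on the original variables would have to discover. But a representation must refute paths also when the key is unknown. For this it needs new variables which speak about parts of paths, and under a complete key these speak about long parities over $Y$. A long parity is hard to combine with equations $y+y'=c$, which the original variables of $f_n$ can impose.

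The difficulty is that new variables need not have any definite meaning. An argument by approximation assigns them a meaning up to a small set of errors, but the errors can grow with every inference, and there are far more inferences than variables in $Y$. Our main tool, Lemma \ref{lem:first}, finds a large subcube and one inference such that on this subcube all earlier inferences make \emph{no} error, while this inference makes many.

Several ingredients are classical. We use the approximation method of Razborov \cite{Raz} and Alon and Boppana \cite{AB}, and we play random paths against vertex labellings as Karchmer and Wigderson do \cite{KW}. The hardness of one parity together with two-variable equations is of the same kind as that of odd factors \cite{BGW} and of matching \cite{CGRSS}. Raising density by fixing variables is familiar from lifting theorems \cite{RM,GGKS}, and random restrictions from \cite{FSS}.

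\subsection{Overview}

\textbf{Section \ref{sec:prelim}} fixes the notation. In \textbf{Section \ref{sec:fn}} we define $f_n$, and \textbf{Theorem \ref{thm:upper}} gives the GAC-representation. \textbf{Section \ref{sec:calc}} turns a representation in $\WC_k$ into a calculus to which the approximation method applies. \textbf{Section \ref{sec:shadows}} develops the properties of ``shadows'', the sets of solutions selected by the atoms of this calculus. The main result is \textbf{Theorem \ref{thm:lower}} in \textbf{Section \ref{sec:lower}}. Open problems follow in \textbf{Section \ref{sec:concl}}.

\section{Preliminaries}
\label{sec:prelim}

We use the notation of \cite{GK}. For a clause-set $F$, the number of literal occurrences is $\ell(F)$, and $\vp * F$ is the result of applying the partial assignment $\vp$. The assignment $\vp_C$ sets exactly the literals of the clause $C$ to $0$. A \emph{model} of $F$ is a satisfying total assignment to $\var(F)$.

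\begin{defi}
A clause-set $F$ \textbf{represents} $f$ if $\var(f) \sse \var(F)$ and the restrictions of the models of $F$ to $\var(f)$ are exactly the solutions of $f$. A partial assignment $\vp$ to $\var(f)$ is \textbf{inconsistent} if no solution of $f$ extends it. A representation $F$ is a \textbf{GAC-representation} if for every partial assignment $\vp$ to $\var(f)$ the following holds. If $\vp$ is inconsistent, then UCP refutes $\vp * F$. Otherwise UCP sets every unassigned literal of $f$ which is true in all solutions extending $\vp$.
\end{defi}

In \emph{$k$-resolution} at least one parent clause of every step has length at most $k$. The \emph{width-hardness} $\whd(F)$ is the least $k$ such that every unsatisfiable $\vp * F$ has a $k$-resolution refutation, and $\WC_k := \set{F : \whd(F) \le k}$. By \cite{GK} we have $\PC_k \sse \UC_k = \SLUR_k \sse \WC_k$ and $\UC = \WC_1$. So it suffices to prove the lower bound for $\WC_k$.

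A \emph{sunflower} with core $U$ is a family of distinct sets, any two of which intersect in exactly $U$. We use three standard facts.
\begin{enumerate}
\item If a clause $D$ has an input-resolution derivation from $G$, then UCP refutes $\vp_D * G$ (Lemma 4.10 in \cite{GK}, for $k=1$).
\item Every family of more than $r!\,(t-1)^r$ sets of size $r$ contains a sunflower with $t$ members \cite{ER}.
\item A binomial random variable with mean $\nu$ is below $\nu/2$ with probability at most $e^{-\nu/8}$ (Chernoff bound).
\end{enumerate}
Logarithms are binary, and equations are over $\FF$. From Section \ref{sec:calc} on, $n$ exceeds a sufficiently large absolute constant, and we put
\[
  w := \lfloor \sqrt{\log n}/32 \rfloor, \qquad p := 16^{-w}, \qquad h := 2^{2w+1}.
\]
Thus $2^{1024w^2} \le n$, and every quantity of the form $w^{O(w)}$ is $n^{o(1)}$. No attempt is made to optimise constant exponents.

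\section{The functions $f_n$}
\label{sec:fn}

\subsection{Paths and keys}

Let $Y$ be a set of $m := n^{40}$ variables, arranged in an $n^{20} \times n^{20}$ grid. We read the grid twice, in \emph{steps} $1,\dots,2m$: first row by row, and then column by column. Let $y(j) \in Y$ be the variable read in step $j$.

Consider the directed graph with layers $L_0,\dots,L_{2m}$ and all edges from $L_{j-1}$ to $L_j$. The layer $L_0$ consists of the \emph{source} and $L_{2m}$ of the \emph{sink}. Every other layer consists of $n^{43}$ \emph{inner} vertices.

A \emph{key} is a map $\beta$ from the vertices to $\FF$ with value $0$ at the source and $1$ at the sink. For $u \in L_i$ and $v \in L_j$ with $i<j$ we define the equation
\[
  \eq_\beta(u,v): \qquad y(i+1) + \dots + y(j) = \beta(u) + \beta(v).
\]
For an edge $(u,v)$ this equation has a single variable.

\begin{defi}\label{def:fn}
The variables of $f_n$ are those of $Y$, a variable $z_{yy'}$ for every two-element subset $\set{y,y'} \sse Y$, a variable $x_{uv}$ for every edge, and variables $b_{u,0}, b_{u,1}$ for every inner vertex. An assignment \textbf{carries the key $\beta$} if $b_{u,\beta(u)} = 1$ and $b_{u,1+\beta(u)} = 0$ for all inner $u$. The solutions of $f_n$ are the total assignments with the following properties.
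\begin{enumerate}
\item[(F1)] The edges with $x_{uv}=1$ contain no path from source to sink.
\item[(F2)] There is no $u$ with $b_{u,0}=b_{u,1}=1$.
\item[(F3)] If the assignment carries a key $\beta$, then $z_{yy'} = y+y'$ for all pairs, and for all edges $x_{uv}=1$ holds iff $\eq_\beta(u,v)$ holds.
\end{enumerate}
\end{defi}

\begin{lem}\label{lem:extend}
For every key $\beta$, every $\alpha \in \FF^Y$ extends to a unique solution of $f_n$ carrying $\beta$.
\end{lem}
\begin{proof}
The remaining values are determined by (F3), and (F2) holds. Suppose (F1) fails, and add the equations along the path. Every variable is read twice, so the left side is $0$, while the right side is $1$.
\end{proof}

\subsection{A short representation under the relative condition}

\begin{thm}\label{thm:upper}
A GAC-representation of $f_n$ can be computed in time $n^{O(1)}$.
\end{thm}
\begin{proof}
We claim that a partial assignment $\vp$ to $\var(f_n)$ is inconsistent iff one of the following holds.
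\begin{enumerate}
\item The edges set to $1$ contain a path from source to sink.
\item For some $u$, both $b_{u,0}$ and $b_{u,1}$ are set to $1$.
\item For every inner $u$, some $b_{u,\beta(u)}$ is set to $1$, and the equations on $Y$ imposed by the assigned $y$-, $z$- and $x$-variables via (F3) are unsolvable.
\end{enumerate}
Each case implies inconsistency. Assume that none holds. If for some $u$ neither key variable is set to $1$, then setting all unassigned variables to $0$ gives a solution. Otherwise we solve the equations and apply Lemma \ref{lem:extend}.

This criterion is computed by a polysize monotone circuit $\Gamma$, whose inputs say which literals are true under $\vp$. Indeed, reachability has polysize monotone circuits, which handles Case 1. Case 3 matters only when Case 2 fails, and then $\beta$ is unique. Each equation has the form $y+y'=c$, where $y'$ may be the constant $0$, and its presence is a disjunction of conjunctions of at most three literals. For each present equation and each $\varepsilon \in \FF$, join $(y,\varepsilon)$ and $(y',\varepsilon+c)$. The equations are unsolvable iff some $(y,0)$ is connected to $(y,1)$.

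The passage from $\Gamma$ to a representation is known \cite{BKNW,GKxor}, and we recall it. For every literal $x$ of $f_n$ take a copy of $\Gamma$ with input $x$ fixed to $1$ and input $\ol{x}$ fixed to $0$. Introduce a new variable for each node. Add clauses saying that a true literal or constant implies its input node, that the two inputs of an and-gate together imply the gate, that each input of an or-gate implies the gate, and that the output implies $\ol{x}$.

Every solution of $f_n$ extends to a model, by giving all nodes their computed values. If $\vp$ together with $x$ is inconsistent, then UCP derives $\ol{x}$ or a conflict. This yields all forced literals. For inconsistent $\vp$ it yields a conflict: use any literal which is true under $\vp$, or both literals of any unassigned variable.
\end{proof}

\begin{examp}
The usual clauses for (F1) are $r_u \wedge x_{uv} \to r_v$, with $r$ true at the source and false at the sink. Fix a key $\beta$ which takes both values on every inner layer. Then $v$ is reachable iff $\eq_\beta(\mathrm{source},v)$ holds. So assigning the single new variable $r_v$ the value $0$ imposes a parity constraint on $Y$, and for most $v$ this constraint is long.
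\end{examp}

\section{From $k$-resolution to approximations}
\label{sec:calc}

\subsection{A calculus with two premises}

We replace $k$-resolution by a fixed system of rules. That short clauses can be derived from each other by input resolution is an idea from \cite{Ku99}.

\begin{lem}\label{lem:calc}
Let $F \in \WC_k$ represent $f_n$. There is a set $\At$ of $\ell(F)^{O(k+1)}$ \textbf{atoms}, together with rules on atoms having at most two premises, such that the following holds.
\begin{enumerate}
\item For every set $D$ of at most $k+2$ literals over $\var(F)$ (clashes are allowed) there is an atom $[D]$. Every atom $a$ has a family $\Delta(a)$ of such sets, where $\Delta([D]) = \set{D}$. A model of $F$ \textbf{violates} $a$ if it falsifies all literals of some $D \in \Delta(a)$.
\item (Soundness) A model violating the conclusion of a rule violates one of its premises.
\item (Completeness) If no model makes all literals of a set $\Lambda$ true, then $[\es]$ is derivable from the atoms $[\set{x}]$, $x \in \Lambda$.
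\end{enumerate}
\end{lem}
\begin{proof}
We start with the atoms $[D]$ and the following sound rules, where $\abs{D} \le k+1$ in (R3) and (R4).
\begin{enumerate}
\item[(R1)] Derive $[D]$ without premises if $D$ contains a clash.
\item[(R2)] Derive $[D']$ from $[D]$ if $D \sse D'$.
\item[(R3)] For $C \in F$, derive $[D]$ from the atoms $[D \cup \set{\ol{x}}]$, $x \in C$.
\item[(R4)] Derive $[D]$ from an atom $[C]$ and the atoms $[D \cup \set{\ol{x}}]$, $x \in C$.
\end{enumerate}
We prove completeness. If $\Lambda$ contains a clash, then (R4) gives $[\es]$. Otherwise let $\vp$ set the literals of $\Lambda$ to $1$, and take a $k$-resolution refutation of $\vp * F$. We show by induction that $[D]$ is derivable for each of its clauses $D$ of length at most $k$.

Let $G$ be the set of earlier clauses of length at most $k$. Walk back from $D$ to an axiom, always passing to a parent whose partner has length at most $k$. This gives an input-resolution derivation of $D$ from $(\vp * F) \cup G$. So UCP on $F \cup G$, started with $\Lambda$ and the complements of the literals of $D$, reaches a conflict.

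Let $W$ be the set of literals $x$ for which $[D \cup \set{x}]$ is derivable. It contains the starting literals, by (R1) and (R2). Suppose $x \in C \in F \cup G$, and the complements of all other literals of $C$ are in $W$. Then (R1) and (R2) provide the premises for deriving $[D \cup \set{x}]$ by (R3) or (R4), and so $x \in W$. Hence $W$ contains all propagated literals, and thus the complements of all literals of some clause of $F \cup G$. One more application of (R3) or (R4) gives $[D]$.

Finally we split every rule with premises $[D_1],\dots,[D_r]$, $r \ge 3$, into a chain of rules with two premises, using new atoms $a_i$ with $\Delta(a_i) := \set{D_1,\dots,D_i}$. This preserves soundness and completeness. There are at most $M := (2\ell(F)+1)^{k+2}$ atoms $[D]$. At most $M(M+\ell(F))$ rules are split, each with at most $\ell(F)+k+3$ premises.
\end{proof}

Until the end of the proof of Theorem \ref{thm:lower} we fix $F$ and its calculus, and we \textbf{assume $\abs{\At} \le n^w$}. This assumption will lead to a contradiction. Note that $\abs{\Delta(a)} \le \abs{\At}$ for every atom $a$.

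\subsection{Derivations with plucking}

We need the approximation method twice, and so we state it abstractly.

\begin{defi}
A \textbf{term system} consists of a finite family of sets, called \textbf{terms}, and a collection of \textbf{flowers}. The empty set is a term of size $\sz{\es}=0$, and every other term $\tau$ has a size $\sz{\tau} \in \set{1,\dots,2w}$. A flower is a tuple $(\kappa;\tau_1,\dots,\tau_n)$ of terms with $\kappa \subsetneq \tau_i$ for all $i$. A random set $\sigma$ is \textbf{thin} for the system if there is $K \ge 1$ such that:
\begin{enumerate}
\item[(T1)] Any family of more than $K^r$ terms of size $r \ge 1$ contains the terms $\tau_1,\dots,\tau_n$ of some flower.
\item[(T2)] $\Pr[\tau \sse \sigma] \le (Kn)^{-\sz{\tau}}$ for every term $\tau$.
\item[(T3)] For any terms $\tau,\tau' \sse \sigma$ of size at most $w$ there is a term $\tau''$ with $\tau \cup \tau' \sse \tau'' \sse \sigma$.
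\end{enumerate}
\end{defi}

\begin{defi}
A \textbf{claim} is a pair $(a,\tau)$ of an atom and a term. Given a set $I$ of initial claims, a \textbf{derivation} is a sequence of distinct claims, each of which is initial or follows from earlier claims in one of three ways.
\begin{itemize}
\item Weakening: from $(a,\tau)$ infer $(a,\tau')$ for $\tau \sse \tau'$.
\item Rule: from $(a',\tau)$ for all premises $a'$ of a rule with conclusion $a$ infer $(a,\tau)$.
\item Plucking: from $(a,\tau_1),\dots,(a,\tau_n)$ infer $(a,\kappa)$, for a flower $(\kappa;\tau_1,\dots,\tau_n)$.
\end{itemize}
\end{defi}

\begin{lem}\label{lem:approx}
Let $\sigma$ be thin. Assume that with probability at least $1/2$ the atom $[\es]$ is derivable in the calculus from $\set{a : (a,\tau) \in I \text{ for some } \tau \sse \sigma}$. Then there is a derivation from $I$ ending with $([\es],\es)$.
\end{lem}
\begin{proof}
Call $\tau$ \emph{minimal for $a$} if it is inclusion-minimal such that $(a,\tau)$ has a derivation. By (T1) and plucking, at most $K^r$ terms of size $r \ge 1$ are minimal for $a$. By (T2), $\sigma$ contains one of them with probability at most $n^{-r}$. Since
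\[
  n^w \sum_{r>w} n^{-r} + \sum_{r \ge 1} n^{-r} \le 4/n < 1/2,
\]
we can fix an outcome $\sigma$ for which $[\es]$ is derivable, which contains no minimal term of size greater than $w$ for any atom, and which contains no non-empty minimal term for $[\es]$.

Every atom derivable for this $\sigma$ has a minimal term contained in $\sigma$. This is clear for the starting atoms. For a rule, the minimal terms of the premises have size at most $w$. By (T3) we can weaken them to a common term inside $\sigma$, apply the rule, and pass to a minimal subterm. The minimal term so obtained for $[\es]$ must be empty.
\end{proof}

\section{Fundamental properties of shadows}
\label{sec:shadows}

In this section $\beta$ is an arbitrary fixed key.

\begin{defi}
The \textbf{shadow} $X_a \sse \FF^Y$ of an atom $a$ is the set of restrictions to $Y$ of those models of $F$ which carry $\beta$ and violate $a$.
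\end{defi}
By Lemma \ref{lem:extend} we have $X_{[\es]} = \FF^Y$. By soundness, the shadow of the conclusion of a rule lies in the union of the shadows of its premises.

A \emph{subcube} $Q \sse \FF^Y$ is obtained by fixing some variables, and the other variables are \emph{free}. The \emph{density} of $E \sse \FF^Y$ in $Q$ is $\mu_Q(E) := \abs{E \cap Q}/\abs{Q}$. The \emph{random restriction} of $Q$ treats the free variables independently: each stays free with probability $p$, and otherwise gets a uniform value. If $Q' \sse Q$ fixes $j$ further variables, then its \emph{weight} in $Q$ is $\lambda^j$, where $\lambda := (1+p)/2$. The weight equals the probability that the random restriction of $Q$ meets $Q'$, and it is at least $\mu_Q(Q')$.

A \emph{system} $T$ is a set of at most $2w+1$ linear equations over $Y$, and we write $T$ also for its set of solutions. Two variables are in the same \emph{class} of $T$ if they occur in exactly the same equations. So there are at most $h$ classes. A subcube is \emph{regular} for $T$ if in every class the number of free variables is either zero, or even and at least $2n^7$. To \emph{regularise} a subcube means:
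\begin{enumerate}
\item fix one variable in every class with an odd number of free variables;
\item then fix all remaining variables in every class with fewer than $2n^7$ free variables.
\end{enumerate}
Along a decreasing sequence of subcubes, the second part affects each class at most once, and so it fixes at most $2hn^7$ variables in total.

\subsection{Covering a shadow}

The next lemma is the only place where completeness is used for assignments to new variables. Its hypothesis concerns only $X_a \cap T$, while its conclusion covers all of $X_a \cap Q$.

\begin{lem}\label{lem:cover}
Let $Q$ be regular for the system $T$, with $T \cap Q \ne \es$ and $\mu_Q(X_a \cap T) < 2^{-n^8}$. Then $X_a \cap Q$ is covered by subcubes of $Q$ of total weight at most $2^{-\sqrt n}$, each of which fixes at most $n^2$ further variables.
\end{lem}
\begin{proof}
\emph{The term system.} A \emph{pair equation} is an equation $y+y'=c$ for two different free variables of $Q$. Its \emph{literal} is $z_{yy'}$ if $c=1$, and $\ol{z_{yy'}}$ if $c=0$. A set of pair equations is \emph{closed} if it is solvable and contains every pair equation it implies. Such a set partitions its variables into components and prescribes all sums of pairs within each component. There are at most $(2r)^r$ closed sets using only $r \ge 1$ given variables, since each variable either starts a component or is tied to an earlier variable by one of two equations.

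The terms are the closed sets with at most $2w$ variables, and the size is the number of variables. A flower consists of terms $\tau_1,\dots,\tau_n$ of equal size whose variable sets form a sunflower with some core $U$, and which all have the same set $\kappa$ of equations within $U$.

Condition (T1) holds with $K=n^2$. Namely, more than $n^{2r}$ terms of size $r$ have more than $(n^2/4w)^r$ different variable sets. As $8w^2(4w)^{2w} \le n$, these contain a sunflower with $n(4w)^{2w}$ members. Choose one term for each member. Then $n$ of these terms agree within the core.

\emph{The random set.} For each class with $t>0$ free variables, split these variables uniformly at random into $n^7$ blocks of prescribed even sizes, each at most $2t/n^7$. Regularity makes this possible. Independently choose a uniform $\alpha_0 \in T \cap Q$. Let $\sigma$ consist of all pair equations within blocks which $\alpha_0$ satisfies.

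The set $\sigma$ is closed, which gives (T3). A term of size $r$ has at most $r/2$ components. If it lies in $\sigma$, then each variable other than the first of its component falls into the block of that first variable. Exposing the variables one at a time, each of these at least $r/2$ events has conditional probability at most $(2t/n^7)/(t-2w) \le n^{-6}$. So the term lies in $\sigma$ with probability at most $n^{-3r}$, which is (T2).

The solutions of $\sigma$ in $Q$ arise from $\alpha_0$ by flipping a set of blocks, so there are at most $2^{hn^7}$ of them. Flipping an even number of variables in one class preserves $T$. Thus for every fixed partition and set of blocks, the resulting point is uniform in $T \cap Q$. Since $\mu_Q(T) \ge 1/h$, the probability that some solution of $\sigma$ lies in $X_a \cap Q$ is at most $2^{hn^7} \cdot h \cdot 2^{-n^8} \le 1/2$.

\emph{The derivations.} For $D \in \Delta(a)$, let $\Lambda_D$ consist of the literals expressing the key $\beta$, the literals defining $Q$, and the complements of the literals of $D$. Suppose $\sigma$ has no solution in $X_a \cap Q$. Then by (F3) no model makes both $\Lambda_D$ and the literals of $\sigma$ true, so completeness applies. As initial claims take $([\set{x}],\es)$ for $x \in \Lambda_D$, and $([\set{x}],\set{e})$ for every pair equation $e$ with literal $x$. Lemma \ref{lem:approx} gives a derivation of $([\es],\es)$. We fix one for each $D$. It has $n^{O(w)}$ claims, since there are no more claims altogether.

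\emph{The cover.} Let $\alpha \in X_a \cap Q$. It extends to a model $\psi$ making some $\Lambda_D$ true. In the derivation for $D$, consider the first claim $(a',\tau)$ such that $\psi$ violates $a'$ and $\alpha$ satisfies $\tau$. There is such a claim, since the last one qualifies. It is not initial, by the choice of $\psi$ and (F3). It does not come from weakening or from a rule, since then an earlier claim would qualify. So it comes from plucking a flower $(\kappa;\tau_1,\dots,\tau_n)$ with some core $U$, and $\alpha$ satisfies $\kappa$ but none of the $\tau_i$.

Since $\tau_i$ is closed, $\alpha|_U$ extends to a solution of $\tau_i$ by some assignment $\pi_i$ to the variables of $\tau_i$ outside $U$. We choose $\pi_i$ depending only on the flower and on $\alpha|_U$. The $\pi_i$ have disjoint domains, of sizes $r_i \in \set{1,\dots,2w}$, and $\alpha$ extends none of them.

Take all subcubes of $Q$ which fix exactly the union of these domains and extend none of the $\pi_i$. One of them contains $\alpha$. Each fixes at most $2wn \le n^2$ further variables, and their total weight is
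\[
  \prod_{i=1}^n (2^{r_i}-1)\lambda^{r_i} = \prod_{i=1}^n (1-2^{-r_i})(1+p)^{r_i}
  \le e^{n(2wp-4^{-w})} \le e^{-n4^{-w}/2}.
\]
There are $n^{O(w)}$ choices for $D$, the flower and $\alpha|_U$. As $n4^{-w} = n^{1-o(1)}$, the total weight over all choices is at most $2^{-\sqrt n}$.
\end{proof}

\subsection{Raising density and removing sparse sets}

Iterating Lemma \ref{lem:cover} gives two complementary statements, with the same threshold $2^{-n^{11}}$.

\begin{lem}\label{lem:raise}
Let $E \sse X_a$ with $\mu_Q(E) \ge 2^{-n^{11}}$, and let $T$ be a system. There is a subcube $Q' \sse Q$, fixing at most $n^{14}$ further variables, such that $E \cap Q' \ne \es$ and
\[
  T \cap Q' = \es \qquad \text{or} \qquad \mu_{Q'}(X_a \cap T) \ge 2^{-n^8}.
\]
\end{lem}
\begin{proof}
Regularise the current subcube for $T$, choosing the values so that the density of $E$ does not decrease. Stop if one of the two alternatives holds. Otherwise Lemma \ref{lem:cover} covers the remaining part of $E$ by subcubes of total density at most $1/2$. In one of them the density of $E$ is at least doubled. Pass to it and repeat. There are at most $n^{11}$ doublings, so at most $(n^{11}+1)(n^2+h)+2hn^7 \le n^{14}$ variables are fixed.
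\end{proof}

\begin{lem}\label{lem:remove}
Let $T$ be a system with $\mu_Q(X_a \cap T) < 2^{-n^{11}}$. Then the random restriction of $Q$ meets $X_a \cap T$ with probability at most $2^{-3n^8}$.
\end{lem}
\begin{proof}
We maintain a list of subcubes covering $X_a \cap T \cap Q$, starting with $Q$, for $4n^8$ rounds. In a round we regularise every member for $T$, branching over all values of the variables to be fixed. We discard the resulting subcubes which are disjoint from $T$, and replace each of the others by its cover from Lemma \ref{lem:cover}.

Every subcube which occurs fixes at most $4n^8(n^2+h)+2hn^7 \le n^{11}-n^8$ free variables of $Q$. So $X_a \cap T$ has density below $2^{-n^8}$ in it, and Lemma \ref{lem:cover} is indeed applicable.

Define the \emph{potential} of a member as its weight in $Q$ times $2^{2n^7c}$, where $c$ is the number of classes which still have a free variable. Initially the total potential is at most $2^{2hn^7} \le 2^{n^8}$. Branching over $j$ variables multiplies the total weight by $(2\lambda)^j \le 2^j$. Hence the first part of regularising multiplies the total potential by at most $2^h$. The second part does not increase it, since each class concerned lowers $c$ by one. Covering multiplies it by at most $2^{-\sqrt n}$. So every round at least halves the total potential, and the final list has total weight at most $2^{-3n^8}$. The union bound completes the proof.
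\end{proof}

\subsection{The first non-empty set of a sequence}

A \emph{window} is the set of variables read in some $n^{19}$ consecutive steps.

\begin{lem}\label{lem:first}
Let $E_1,\dots,E_M$, with $M \le n^{170w}$, be sets of the form $X_a \cap T$ for atoms $a$ and systems $T$, and assume $E_M = \FF^Y$. Then there are an index $i$ and a subcube $Q$ such that:
\begin{enumerate}
\item $E_j \cap Q = \es$ for all $j<i$;
\item $\mu_Q(E_i) \ge 2^{-n^{11}}$;
\item every window contains at least $n^{17}$ free variables of $Q$.
\end{enumerate}
\end{lem}
\begin{proof}
We search for $i$ in an unbalanced way, because Lemma \ref{lem:raise} fixes few variables and a random restriction fixes many. We maintain a subcube $Q$ and indices $\lo < \hi$ such that $E_j \cap Q = \es$ for $j \le \lo$ and $\mu_Q(E_{\hi}) \ge 2^{-n^{11}}$. We start with $Q = \FF^Y$, $\lo=0$ and $\hi=M$. While $\hi-\lo>1$, we run the following \emph{phase}, with $\delta := \lceil (\hi-\lo)/n \rceil$ computed at its beginning.
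\begin{enumerate}
\item[(a)] Apply Lemma \ref{lem:raise} to $E := E_{\hi}$ with its own atom and system, and replace $Q$ by $Q'$. Since $E \sse T$, the first alternative is impossible. So now $\mu_Q(E_{\hi}) \ge 2^{-n^8}$.
\item[(b)] If some $j \le \hi-\delta$ has $\mu_Q(E_j) \ge 2^{-n^{11}}$, then set $\hi := j$ and return to (a). Necessarily $j>\lo$.
\item[(c)] Otherwise replace $Q$ by a subcube which misses all $E_j$ with $j \le \hi-\delta$, in which $E_{\hi}$ has density at least $2^{-n^8-1}$, and in which every window keeps at least a fraction $p/2$ of its free variables. Set $\lo := \max(\lo,\hi-\delta)$.
\end{enumerate}
A phase ends with $\hi-\lo \le \delta$, so there are at most $170w$ phases. Within a phase, (a) is executed at most $n$ times, and these executions fix at most $n^{15}$ variables.

We show by induction that (c) is possible, and that after $t \le 170w$ phases every window has at least $\frac12 n^{19}(p/4)^t$ free variables. The latter holds for $t=0$, as no variable is read more than twice. The bound is always at least $n^{17}$, because
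\[
  (p/4)^{170w} \ge 2^{-1020w^2} \ge 1/n.
\]
So in the next phase the executions of (a) leave at least half of the free variables of every window, and (c) then gives the bound for $t+1$.

To carry out (c), take the random restriction of $Q$. The density of $E_{\hi}$ in it is at most $1$ and has mean at least $2^{-n^8}$. So it is at least $2^{-n^8-1}$ with probability at least $2^{-n^8-1}$. By Lemma \ref{lem:remove} and the Chernoff bound, the probability that one of the other requirements fails is at most
\[
  M \cdot 2^{-3n^8} + 2m \cdot e^{-pn^{17}/16} < 2^{-n^8-1}.
\]
Hence a suitable subcube exists. At the end $\hi=\lo+1$, and we take $i := \hi$.
\end{proof}

\section{The lower bound}
\label{sec:lower}

\begin{thm}\label{thm:lower}
There is $\varepsilon>0$ such that for all sufficiently large $n$ and all $k \in \NNZ$, every representation $F \in \WC_k$ of $f_n$ has
\[
  \ell(F) \ge n^{\varepsilon\sqrt{\log n}/(k+1)}.
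\]
\end{thm}
\begin{proof}
By Lemma \ref{lem:calc} it suffices to refute the assumption $\abs{\At} \le n^w$.

\emph{Step 1: approximating the refutations of paths.} The terms are now the sets of at most $2w$ inner vertices from different layers, with cardinality as size. A flower is a sunflower $\tau_1,\dots,\tau_n$ with core $\kappa$ whose members all occupy the same layers. Let $\sigma$ consist of one uniform vertex from each inner layer, chosen independently.

Put $K := 4mwn$. Among more than $K^r$ terms of size $r$, more than $(2wn)^r \ge r!\,(n-1)^r$ occupy the same layers, which gives (T1). Since $Kn \le n^{43}$ we have (T2), and for (T3) we take the union.

For each edge $(u,v)$ take the initial claim $([\set{x_{uv}}],\tau)$, where $\tau$ is the set of its inner endpoints. The atoms made available by $\sigma$ are those for the edges of a path from source to sink. By (F1) and completeness, $[\es]$ is derivable from them. Lemma \ref{lem:approx} gives a derivation
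\[
  (a_1,\rho_1),\ \dots,\ (a_M,\rho_M) = ([\es],\es),
\]
where $M \le n^w (2mn^{43})^{2w} \le n^{170w}$. No key has been used so far.

\emph{Step 2: choosing the key.} Consider a flower plucked in this derivation. The sets $\tau_j \setminus \kappa$ are disjoint and occupy the same layers, at most $2w$ of them. We want every labelling of these layers by elements of $\FF$ to be the labelling which $\beta$ gives to some $\tau_j \setminus \kappa$. For a uniformly random key, the probability that this fails for some plucked flower is at most $M \cdot 4^w (1-4^{-w})^n < 1$. Fix a key $\beta$ for which it never fails, and take all shadows with respect to $\beta$.

\emph{Step 3: the errors of the claims.} For a term $\tau$, order its vertices together with source and sink by layer. Call consecutive vertices $u,v$ \emph{neighbours} in $\tau$, and call them \emph{close} if their layer indices differ by at most $n^{19}$. Let $T(\tau)$ be the system of the equations $\eq_\beta(u,v)$ for all close neighbours in $\tau$. Put
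\[
  E_j := X_{a_j} \cap T(\rho_j).
\]
The system $T(\es)$ has no equations, so $E_M = \FF^Y$. Take $i$ and $Q$ from Lemma \ref{lem:first}. Then $E_i$ is not contained in the union of the earlier $E_j$. This rules out three of the four ways of obtaining claim $i$:
\begin{itemize}
\item For an initial claim we have $E_i = \es$. Indeed the system contains $\eq_\beta(u,v)$, and by (F3) this equation implies $x_{uv}=1$.
\item For $\tau \sse \tau'$, every equation of $T(\tau)$ is a sum of equations of $T(\tau')$. So under weakening $E_i$ lies in an earlier $E_j$.
\item For a rule, $E_i$ lies in the union of earlier $E_j$ by soundness.
\end{itemize}
Thus claim $i$ is $(a,\kappa)$, obtained by plucking a flower $(\kappa;\tau_1,\dots,\tau_n)$.

\emph{Step 4: the equations lost by plucking.} Call neighbours $u,v$ in $\kappa$ \emph{bridged} if all pairs of neighbours in $\tau_1$ on the way from $u$ to $v$ are close. This depends only on the layers, so it is the same for all $\tau_j$. Let $T^+$ be the system of the equations $\eq_\beta(u,v)$ for all bridged pairs. It includes the equations of $T(\kappa)$. We claim that for the solution sets
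\begin{equation}\label{eq:plus}
  T^+ \sse T(\tau_1) \cup \dots \cup T(\tau_n).
\end{equation}
Let $\alpha \in T^+$. We choose labels for the layers of $\tau_1 \setminus \kappa$, separately between any two neighbours $u,v$ in $\kappa$. Given $\alpha$, the equation of a pair of vertices determines either label from the other. If $u,v$ are not bridged, then pick a pair of neighbours in $\tau_1$ between them which is not close. Propagate labels forwards from $u$ and backwards from $v$ up to this pair. If $u,v$ are bridged, then propagate forwards from $u$. The last equation then holds as well, because $\alpha$ satisfies $\eq_\beta(u,v)$. By Step 2 some $\tau_j$ has the chosen labels, and so $\alpha \in T(\tau_j)$. This proves \eqref{eq:plus}.

The claims $(a,\tau_j)$ precede claim $i$. So \eqref{eq:plus} yields $X_a \cap T^+ \cap Q = \es$. Now apply Lemma \ref{lem:raise} to $E_i \sse X_a$ and the system $T^+$. Its second alternative is impossible. We obtain $Q' \sse Q$, fixing at most $n^{14}$ further variables, with
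\begin{equation}\label{eq:contra}
  T(\kappa) \cap Q' \ne \es \qquad \text{and} \qquad T^+ \cap Q' = \es.
\end{equation}

\emph{Step 5: satisfying the lost equations.} The equations of $T^+$ belong to at most $2w+1$ disjoint intervals of steps, each of length at most $(2w+1)n^{19} \le n^{20}$. Such an interval meets at most two rows in the first reading of the grid, and at most two columns in the second. Hence at most $(4w+2)^2$ variables are read twice within the union of these intervals.

An equation of $T^+$ which does not belong to $T(\kappa)$ has an interval of more than $n^{19}$ steps. So this interval reads at least $n^{17}-n^{14} > (4w+2)^2$ free variables of $Q'$. One of them is read only once within the union, and thus it occurs in this equation and in no other equation of $T^+$. Take a point of $T(\kappa) \cap Q'$, and flip this variable for each violated equation of $T^+$. The result lies in $T^+ \cap Q'$, contradicting \eqref{eq:contra}.
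\end{proof}

Together with Theorem \ref{thm:upper} we obtain:

\begin{corol}\label{cor:main}
The functions $f_n$ have polysize GAC-representations, while every polysize sequence $(F_n)$ of representations has $\whd(F_n) = \Omega(\sqrt{\log n})$. In particular, for no fixed $k$ do they have polysize representations in $\PC_k$, in $\UC_k = \SLUR_k$, or in $\WC_k$.
\end{corol}
Remarks:
\begin{enumerate}
\item The case $k=1$ answers the question from \cite{KSdnnf}. For the knowledge compilation languages of \cite{BJMM}, it says that requiring unit-refutation completeness only on the free variables is strictly more succinct than taking the existential closure of $\UC$.
\item Completeness was used only for sets $\Lambda$ with at most $k+2$ literals over new variables. So the lower bound holds already if $k$-resolution is only required to refute those unsatisfiable $\vp * F$ where $\vp$ assigns at most $k+2$ new variables, together with any number of original variables.
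\end{enumerate}

\section{Conclusion and outlook}
\label{sec:concl}

Small monotone circuits characterise the functions with short representations under the relative condition. We have shown that they do not suffice for the absolute condition, on any fixed level of the hierarchies of \cite{GK}. There are constraints with efficient propagation for which every short CNF translation creates, through its own new variables, inconsistencies that resolution of bounded width cannot detect.

\subsection{The size of the gap}

Our lower bound is superpolynomial, and we do not know whether the gap can be exponential. The exponent $\sqrt{\log n}$ arises in Lemma \ref{lem:first}, where each of $O(w)$ phases keeps a fraction $2^{-O(w)}$ of the variables. A version of Lemma \ref{lem:remove} for milder restrictions would improve the bound.

\subsection{Separating the levels}

Conjectures 9.4 and 9.9 of \cite{GK} state that, with new variables, the levels also differ from each other. Corollary \ref{cor:main} shows that they cannot collapse by reaching the power of the relative condition, but it does not prove these conjectures. Our argument assigns only a few new variables at a time. Comparing two absolute levels seems to require control over assignments to many new variables at once.

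\end{document}
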